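\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\omg}{\omega}
\newcommand{\nrm}[1]{\Vert#1\Vert}

\begin{document}
\title{Unbounded vortex stretching in helical Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study helical, swirl-free solutions of the three-dimensional incompressible Euler equations. They are known to exist for all time, but it has remained unknown whether their vorticity stays bounded. We show that it need not. For every nonzero, bounded, anti-parallel vorticity with compact cross-section, smooth ones included, the vorticity maximum tends to infinity. At most times it is at least of order $t^{1/2}$, and of order $t$ for patches. The main step is an inequality between the radial and angular velocities on each circle around the axis, which comes from the sign condition and leads to local energy decay. We also prove the upper bound $t^{4/3}$ for vorticity of any sign, with an exponent that is optimal among uniform estimates, and the upper bound $t^{1/5}$ for single-signed vorticity.
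\end{abstract}

\section{Introduction}

\subsection{Helical, swirl-free Euler equations}

This paper is about the Euler equations
\begin{equation}\label{euler}
\rd_tu+(u\cdot\nabla)u+\nabla p=0,\qquad\nabla\cdot u=0
\end{equation}
in $\R^3$. Let $(r,\theta,z)$ be cylindrical coordinates, and put
\[
\vp:=\theta-z,\qquad \xi:=re^\theta+e^z,\qquad b=b(r):=|\xi|=\sqrt{1+r^2}.
\]
A flow is \emph{helical} if its components $u^r,u^\theta,u^z$ depend only on $(t,r,\vp)$. It is \emph{swirl-free} if also $u\cdot\xi=0$. Any other nonzero pitch reduces to this one by scaling and reflection. We regard $(r,\vp)$ as polar coordinates of a point $x\in\R^2$, so $dx=r\,dr\,d\vp$, and we write $B_R=\{r<R\}$.

Such a flow has a stream function $\psi$, and its vorticity is $\Omega:=\nabla\times u=\omg\xi$ for a scalar $\omg$:
\begin{equation}\label{stream}
u^r=\frac{\rd_\vp\psi}{r},\qquad u^z=-ru^\theta=\frac{r\rd_r\psi}{b^2},\qquad r\omg=-\rd_ru^z-\rd_\vp u^r .
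\end{equation}
The equations \eqref{euler} say that $\omg$ is constant along the area-preserving planar flow
\begin{equation}\label{flow}
\dot r=u^r,\qquad\dot\vp=-\frac{b^2}{r^2}u^z .
\end{equation}
The formula that recovers $\psi$ from $\omg$ is given in section \ref{sec_form}.

We always take $\omg_0\in L^\infty(\R^2)$ with compact support. By Guo--Zhao \cite{GZ}, there is a unique global weak solution. It is transported by \eqref{flow}, it has compact support at each time, and it conserves $\int\psi\omg\,dx$ and $\int r^2\omg\,dx$. It is smooth if $\omg_0$ is smooth. We set
\[
A:=\nrm{\omg_0}_{L^\infty},\qquad \gamma:=\frac1{2\pi}\int\omg\,dx,\qquad E:=\int\psi\omg\,dx+\gamma\int r^2\omg\,dx+\pi\gamma^2 .
\]
These are constant in time. If $\gamma=0$, then $E=\int_{\R^2}|u|^2dx$.

Although $\omg$ is only transported, $|\Omega|=b|\omg|$ grows when a vortex line moves away from the axis. With
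\[
S(t):=\max\{b(r):x\in\operatorname{supp}\omg(t)\},
\]
we have $\nrm{\Omega(t)}_{L^\infty}\le AS(t)$. Equality holds for \emph{patches}, where $|\omg_0|$ is a multiple of an indicator function.

\subsection{Main results}

We call $\omg_0$ \emph{anti-parallel} if, for some integer $m\ge1$, it is odd and $2\pi/m$-periodic in $\vp$, and non-negative in the sector
\[
\Sigma:=\{r>0,\ 0<\vp<\alpha\},\qquad\alpha:=\pi/m .
\]
For $m=1$, an example is a double helix whose two strands have opposite circulations. Our first theorem shows that every such flow stretches its vorticity without bound. Below, $|\cdot|$ also denotes Lebesgue measure.

\begin{thm}\label{thm1}
Let $\omg_0\not\equiv0$ be anti-parallel. Then there are $c,C>0$, depending on $\omg_0$, such that
\begin{equation}\label{alltime}
\nrm{\Omega(t)}_{L^\infty}\ge c(1+t)^{1/6}\quad\text{for all }t\ge0 .
\end{equation}
Moreover, for all $\Lambda,R\ge1$,
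\begin{equation}\label{mosttimes}
\big|\{t\ge0:\nrm{\Omega(t)}_{L^\infty}\le\Lambda\}\big|\le C\Lambda^2,\qquad\big|\{t\ge0:S(t)\le R\}\big|\le CR,
\end{equation}
and
\begin{equation}\label{led}
\int_0^\infty\!\!\int_{B_R}|u|^2dx\,dt\le CR .
\end{equation}
\end{thm}

\begin{rmk}
Fix $\varepsilon>0$ and let $T$ be large. By \eqref{mosttimes}, we have $\nrm{\Omega(t)}_{L^\infty}\ge c(\varepsilon T)^{1/2}$ and $S(t)\ge c\varepsilon T$ for all $t$ outside a set of measure $\varepsilon T$. For patches, the second bound is linear growth of the vorticity maximum. No smallness, thinness or distance from the axis is assumed.
\end{rmk}

The other two theorems limit the speed of stretching.

\begin{thm}\label{thm2}
There is an absolute constant $C$ with the following properties.

(a) For $\omg_0$ of any sign and all $t\ge0$,
\[
S(t)^{3/4}\le S(0)^{3/4}+C\big(A^{1/2}E^{1/4}+E^{1/2}\big)t .
\]
In particular, $\nrm{\Omega(t)}_{L^\infty}=O(t^{4/3})$.

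(b) For each $R\ge1$ there is a smooth $\omg_0$ with $A=1$, $\nrm{\omg_0}_{L^1}+E\le C$ and $S(0)\le3R$, such that
\[
\big|\{t\ge0:\nrm{\Omega(t)}_{L^\infty}\le\kappa R\}\big|\le C\kappa^2R^{3/4}\quad\text{for all }\kappa\ge1 .
\]
Consequently, if $\sigma<4/3$, there is no estimate $\nrm{\Omega(t)}_{L^\infty}\le C'(S(0)+t^\sigma)$ in which $C'$ depends only on upper bounds for $A$, $E$ and $\nrm{\omg_0}_{L^1}$.
\end{thm}

\begin{thm}\label{thm3}
If $\omg_0$ is single-signed, then $S(t)+\nrm{\Omega(t)}_{L^\infty}\le C(1+t)^{1/5}$ for all $t\ge0$, with $C$ depending on $\omg_0$.
\end{thm}

\begin{rmk}
Theorem \ref{thm2}(b) concerns a family of solutions. We do not show that one solution grows like $t^{4/3}$, and we do not claim that the exponents $1/6$, $1/2$ and $1/5$ are optimal.
\end{rmk}

\subsection{Literature review and key ideas}

\noindent\textbf{Helical flows.} Global existence without swirl was proved in helical pipes by Dutrifoy \cite{Du} and Ettinger--Titi \cite{ET}. In the whole space it is due to Bronzi--Lopes Filho--Nussenzveig Lopes \cite{BLL} and Guo--Zhao \cite{GZ}. In a pipe $b$ is bounded, and so is $\Omega$. Much of the later work concerns thin filaments that stay near helices of fixed radius; see for example \cite{AM,DLM}. To our knowledge, no helical swirl-free flow with unbounded vorticity was known, and the power bounds in Theorems \ref{thm2} and \ref{thm3} are new.

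\medskip
\noindent\textbf{Stretching in axisymmetric flows.} The same question is much better understood for axisymmetric flows without swirl. Childress \cite{Ch} predicted the rate $t^{4/3}$. Lim--Jeong \cite{LJ} proved it as an upper bound by interpolating $u^r$ with the kinetic energy, and we borrow this idea for Theorem \ref{thm2}(a). Lower bounds for colliding rings begin with Choi--Jeong \cite{CJ}, who showed that the radial impulse increases and the vertical moment decreases. They were improved by Gustafson--Miller--Tsai \cite{GMT} and Egamberganov--Yao \cite{EY}. The latter obtained growth $t^{1/4}$ along a sequence of times for smooth data, and we follow them in writing derivatives of moments in terms of the velocity. For axisymmetric patches, linear growth at most times is also known. We refer to the recent preprint \cite{Coll} for this and for the question of the optimal rate.

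\medskip
\noindent\textbf{The obstruction in the helical case.} For colliding rings, the derivative of the vertical moment is minus a sum of squares \cite{EY}. Here the region of positive vorticity has two walls, and fluid that runs outward along one wall can return along the other. The counterpart of the vertical moment is $\int_\Sigma\vp\omg\,dx$, and its derivative is
\[
-\int_\Sigma\frac{(u^r)^2-(u^\theta)^2}{r^2}\,dx .
\]
The integrand has no sign. Our main observation is that its integral over each circle is positive (Lemma \ref{lem_circle}). To see this, we replace $\psi$ inside or outside the circle by the solution of the homogeneous equation with the same boundary values. Since $\omg\ge0$ in $\Sigma$, the maximum principle gives two non-negative functions on the arc. We integrate their product and use bounds on Bessel functions. Two further moments then give \eqref{led}.

\medskip
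\noindent\textbf{Confinement of single-signed vorticity.} The confinement method of Marchioro \cite{M94} and Iftimie--Sideris--Gamblin \cite{ISG} symmetrizes the flux of vorticity, shows that the mass far away is tiny, and deduces a pointwise bound on $u^r$. It gives the exponent $1/4$, up to logarithms, in the plane \cite{ISG} and for axisymmetric flows in $\R^3$ \cite{MM,Lim}. On the cylinder it gives $1/3$, up to logarithms \cite{CD,BC}. Theorem \ref{thm3} uses this scheme. The helical kernel decays exponentially in $r$, so the flux is nearly local. This lets us replace the usual iteration by a barrier argument, as for the porous medium equation.

\medskip
Section \ref{sec_any} gives a pointwise estimate of $u^r$ that needs no sign condition. Sections \ref{sec_anti} and \ref{sec_single} treat anti-parallel and single-signed vorticity. The proofs are completed in section \ref{sec_proofs}.

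\section{Radial velocity for a vorticity of any sign}\label{sec_any}

\subsection{The explicit form of $\psi$}\label{sec_form}

By \eqref{stream}, the stream function solves
\begin{equation}\label{ell}
-\frac1r\rd_r\Big(\frac r{b^2}\rd_r\psi\Big)-\frac1{r^2}\rd_\vp^2\psi=\omg .
\end{equation}
This equation is locally uniformly elliptic on $\R^2$, with smooth coefficients. Hence $\psi\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and $u$ is locally H\"older continuous.

Let $I_n,K_n$ be the modified Bessel functions. For $n\ge1$, put
\[
h_n^-(r):=rI_n'(nr),\quad h_n^+(r):=-rK_n'(nr),\quad p_n(r):=\frac{I_n(nr)}{h_n^-(r)},\quad q_n(r):=\frac{K_n(nr)}{h_n^+(r)} .
\]
All four are positive. Bessel's equation and the Wronskian $I_n'K_n-I_nK_n'=1/z$ give
\begin{equation}\label{logder}
(\log h_n^-)'=\frac{nb^2}rp_n,\qquad(\log h_n^+)'=-\frac{nb^2}rq_n,\qquad h_n^-h_n^+=\frac1{n(p_n+q_n)},
\end{equation}
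and $h_n^\pm e^{in\vp}$ solve \eqref{ell} with zero right-hand side. The Fourier coefficients of $\psi$ in $\vp$ are
\begin{equation}\label{modes}
\psi_n(r)=\int_0^\infty g_{|n|}(r,s)\,\omg_n(s)\,s\,ds,\qquad g_n(r,s):=h_n^-(r\wedge s)\,h_n^+(r\vee s),
\end{equation}
with $g_0(r,s):=-\log(r\vee s)-(r\vee s)^2/2$. When $\gamma\ne0$, other normalizations of the mean of $u^z$ are in use. They differ by a Galilean shift in $z$, which only rotates $\omg$ rigidly.

\begin{lem}\label{lem_bessel}
For $r>0$ and $n\ge1$,
\[
\frac1{1+r}\le q_n\le\frac1b\le p_n\le\Big(1+\frac{r^2}2\Big)^{-1/2},\qquad\text{and}\qquad q_n\ge(1+2r^2)^{-1/2}\ \text{ if }n\ge2 .
\]
Consequently,
\begin{equation}\label{green}
0<g_n(r,s)\le\frac{b(r\wedge s)}n\,e^{-n|r-s|/2}\qquad(n\ge1).
\end{equation}
\end{lem}

\begin{proof}
The functions $f=1/p_n$ and $k=1/q_n$ satisfy $rf'=n(b^2-f^2)$ and $rk'=n(k^2-b^2)$. Also $f(0+)=1$, and $k/r\to1$ as $r\to\infty$. For a positive function $\beta$, we therefore have
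\begin{align*}
r(f-\beta)'+n(f+\beta)(f-\beta)&=n(b^2-\beta^2)-r\beta',\\
-r(k-\beta)'+n(k+\beta)(k-\beta)&=n(b^2-\beta^2)+r\beta'.
\end{align*}
Suppose that $\beta$ is bounded near $0$ and is $O(r)$ at infinity. Integrate the first equation from $0$ and the second from $\infty$, where the integrating factors vanish. If a right-hand side has a constant sign, then $f-\beta$, respectively $k-\beta$, has that sign.

The first right-hand side is negative for $\beta=b$ and positive for $\beta=(1+r^2/2)^{1/2}$. The second is positive for $\beta=b$ and negative for $\beta=1+r$. If $n\ge2$, it is also negative for $\beta=(1+2r^2)^{1/2}$. This proves the bounds. Finally, \eqref{logder} gives $g_n(r,r)\le b/n$ and $(\log h_n^+)'\le-nb^2/(r+r^2)\le-n/2$, which is \eqref{green}.
\end{proof}

\subsection{A time-independent pointwise estimate of $u^r$}

\begin{prop}\label{prop_ur}
Fix $t$ and $r$, and suppose that $|\Omega|\le\Lambda$ at all radii $s$ with $|s-r|\le1$. Then, with an absolute constant $C$,
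\begin{equation}\label{ur}
|u^r(t,r,\vp)|\le C\big(\Lambda^{1/2}E^{1/4}b^{-1/4}+E^{1/2}b^{-1/2}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $v$ be obtained from $u$ by subtracting the $\vp$-averages of its cylindrical components. Then $v^r=u^r$, $\nabla\cdot v=0$, and $|\nabla\times v|\le2\Lambda$ at the radii in question.

We first show that $\int_{\R^2}|v|^2dx\le E$. Let $\mu$ be the image of $\omg\,dx/2\pi$ under $x\mapsto r$, and let $F(\tau)=\mu((\tau,\infty))$. The mean mode contributes $2\pi\iint g_0\,d\mu\,d\mu$ to $\int\psi\omg\,dx$, and the other modes contribute $\int|v|^2dx$. Since $(\mu\otimes\mu)\{r\vee s>\tau\}=2\gamma F-F^2$, we find
\[
\iint g_0\,d\mu\,d\mu=\int_0^\infty\tau F^2d\tau-\gamma\int s^2d\mu+\int_0^1\frac{(\gamma-F)^2}\tau d\tau+\int_1^\infty\frac{F^2-2\gamma F}\tau d\tau .
\]
As $2|\gamma F|/\tau\le\tau F^2+\gamma^2/\tau^3$, this is at least $-\gamma\int s^2d\mu-\gamma^2/2$. The claim follows from the definition of $E$.

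Now let $\mathcal B\subset\R^3$ be a ball of radius $\ell\le1$ centered at the given point. From $-\Delta v=\nabla\times(\nabla\times v)$ and the standard interior estimate,
\[
|u^r|\le C\big(\ell\Lambda+\ell^{-3/2}\nrm v_{L^2(\mathcal B)}\big).
\]
The speed $|v|$ is constant on each helix with fixed $(s,\vp)$. Two points of this helix whose heights differ by $h\le2$ are at distance at least $2b(s)h/\pi$. So the helix meets $\mathcal B$ in a set of heights of measure at most $\pi\ell/b(s)$, and $b(s)\ge b(r)/2$ if this set is nonempty. Hence $\nrm v^2_{L^2(\mathcal B)}\le C\ell E/b$, and
\[
|u^r|\le C\big(\ell\Lambda+\ell^{-1}(E/b)^{1/2}\big).
\]
Take $\ell=\min\{1,\Lambda^{-1/2}(E/b)^{1/4}\}$.
\end{proof}

\section{Energy decay for an anti-parallel vorticity}\label{sec_anti}

\subsection{Two decreasing moments}

In this section $\omg_0\not\equiv0$ is anti-parallel, and $C$ depends only on $m$ unless we say otherwise. By uniqueness, $\omg$ and $\psi$ remain odd and $2\pi/m$-periodic in $\vp$. Thus $\psi=u^z=0$ on the rays $\vp=0$ and $\vp=\alpha$, the flow preserves $\Sigma$, and $\omg\ge0$ in $\Sigma$. There is no mean mode, so $\gamma=0$, and $\psi$ and $u$ decay exponentially as $r\to\infty$. By the maximum principle, $\psi\ge0$ in $\Sigma$. In particular, $\psi\omg\ge0$ on $\R^2$.

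For a weight $w=w(r)$, define
\[
M_w(t):=\int_\Sigma w\,\vp\,\omg\,dx,\qquad P:=M_1,\qquad J:=M_b+21M_1,\qquad J_0:=J(0).
\]

\begin{prop}\label{prop_main}
The moments $P$ and $J$ are non-increasing, and
\begin{equation}\label{led2}
\int_0^\infty\!\!\int_{B_R}|u|^2dx\,dt\le CJ_0R\quad\text{for all }R\ge1 .
\end{equation}
Moreover, $P(t)\le C(A+J_0+J_0^{1/2})\,t^{-1/3}$ for $t\ge1$.
\end{prop}

We prove this in section \ref{sec_proofs}, using the three lemmas below.

\subsection{Some technical lemmas}

The first lemma is where the sign of $\omg$ is used most strongly. Put
\[
Q(r):=\int_0^\alpha\big[(u^r)^2-(u^\theta)^2\big](r,\vp)\,d\vp .
\]

\begin{lem}\label{lem_circle}
At every time and for every $r>0$,
\[
Q(r)\ge\frac{r^2}{4b^2}\int_0^\alpha(u^r)^2d\vp\ge\frac{r^2}{28b^2}\int_0^\alpha|u|^2d\vp .
\]
\end{lem}

\begin{proof}
In this proof we write $\psi=\sum_n\psi_n\sin n\vp$, where $n\in\{m,2m,\dots\}$. Fix $r$, and set $U_n=n\psi_n(r)/r$ and $W_n=\psi_n'(r)/b^2$. On the circle of radius $r$,
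\[
u^r=\sum U_n\cos n\vp,\qquad u^\theta=-\sum W_n\sin n\vp .
\]

Let $\psi^-$ and $\psi^+$ solve the homogeneous form of \eqref{ell} inside and outside this circle, with the same boundary values as $\psi$ and with $\psi^+\to0$ at infinity. Their coefficients at radius $s$ are $\psi_n(r)h_n^\pm(s)/h_n^\pm(r)$. They are $C^1$ up to the circle, because $\psi$ is $C^{1,1/2}$. The maximum principle gives $\psi\ge\psi^\pm$ on the respective parts of $\Sigma$, with equality on the arc. Hence $\rd_r(\psi^--\psi)\ge0$ and $\rd_r(\psi-\psi^+)\ge0$ on the arc. By \eqref{logder}, this means that
\begin{equation}\label{twopos}
\sum_n(p_nU_n-W_n)\sin n\vp\ge0,\qquad\sum_n(q_nU_n+W_n)\sin n\vp\ge0\qquad(0<\vp<\alpha).
\end{equation}
Integrating the product of these two functions, we get
\begin{equation}\label{product}
\sum_n(p_nU_n-W_n)(q_nU_n+W_n)\ge0 .
\end{equation}

Put $\bar p=(1+r^2/2)^{-1/2}$, $\bar q=1/b$ and $\underline q=(1+2r^2)^{-1/2}$. If $m=1$, then $U_1\ge0$ because $\psi\ge0$, and $p_1U_1-W_1\ge0$ by \eqref{twopos}. So \eqref{product} remains true when $q_1$ is replaced by the larger number $\bar q$. After this replacement, Lemma \ref{lem_bessel} gives $\underline q\le q_n\le\bar q\le p_n\le\bar p$ for every $n$. We rewrite \eqref{product} as
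\begin{equation}\label{quad}
\sum W_n^2\le\sum p_nq_nU_n^2+\sum(p_n-q_n)U_nW_n .
\end{equation}

With $\ell^2$-norms, \eqref{quad} gives $\nrm W^2\le\bar p^2\nrm U^2+\bar p\nrm U\nrm W$. Thus $\nrm W^2\le3\bar p^2\nrm U^2\le6b^{-2}\nrm U^2$. Since $|u|^2=(u^r)^2+b^2(u^\theta)^2$, the second inequality of the lemma follows.

For the first one, insert $|U_nW_n|\le\frac12(U_n^2+W_n^2)$ in \eqref{quad}. We obtain $c_1\nrm W^2\le c_2\nrm U^2$, where
\[
c_1=1-\frac{\bar p-\underline q}2\in(0,1],\qquad c_2=\max_{q\in\{\underline q,\bar q\}}\Big(\bar pq+\frac{\bar p-q}2\Big).
\]
A computation gives
\[
c_1-c_2=\min_{q\in\{\underline q,\bar q\}}\Big[(1-\bar p)(1+q)-\frac{q-\underline q}2\Big].
\]
Since $\underline q\ge\bar q^2$ and $\bar q\ge\bar p^2$, we have $\bar q-\underline q\le\bar q(1-\bar p^2)\le2\bar q(1-\bar p)$. Hence $c_1-c_2\ge1-\bar p$, and so $\nrm W^2\le\bar p\nrm U^2$. It remains to note that $1-\bar p\ge\frac12(1-\bar p^2)\ge r^2/(4b^2)$.
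\end{proof}

The second lemma computes the derivative of a moment.

\begin{lem}\label{lem_moment}
Let $w$ be one of the weights $1$, $b$ or $r^2/\sqrt{R^2+r^2}$. Then $M_w$ is locally Lipschitz in time, and almost everywhere
\begin{equation}\label{ident}
\dot M_w=\int_0^\infty\Big(w'-\frac wr\Big)Q\,dr-\int_\Sigma\frac{w'}r(u^z)^2dx+\int_\Sigma\Big(\frac{w'}r\Big)'\vp\,u^ru^z\,dx-\frac\alpha2\int_0^\infty w'\,u^r(r,\alpha)^2dr .
\end{equation}
\end{lem}

\begin{proof}
Write $U=u^r$, $Z=u^z$ and $a=b^2/r^2$. By \eqref{stream}, $\rd_r(rU)=ra\,\rd_\vp Z$. Since $|aZ|\le b^2|u|/r$ is locally integrable in $\R^2$, we may differentiate along \eqref{flow}:
\[
\dot M_w=\iint(w'\vp U-waZ)(-\rd_rZ-\rd_\vp U)\,dr\,d\vp .
\]
We integrate by parts on $\{r>\varepsilon,\ 0<\vp<\alpha\}$, using that $Z=0$ on both rays. Apart from terms on $r=\varepsilon$, the four products give
\begin{align*}
-\iint w'\vp U\rd_\vp U&=\frac12\iint w'U^2-\frac\alpha2\int w'U(r,\alpha)^2dr,\\
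-\iint w'\vp U\rd_rZ&=\iint r\Big(\frac{w'}r\Big)'\vp UZ-\frac12\iint w'aZ^2,\\
\iint waZ\rd_rZ&=-\frac12\iint(wa)'Z^2,\\
\iint waZ\rd_\vp U&=-\iint\frac wrU\rd_r(rU)=\frac12\iint r^2\Big(\frac w{r^2}\Big)'U^2 .
\end{align*}
Their sum is \eqref{ident}, because $a'=-2/r^3$, $Z^2=r^2(u^\theta)^2$ and $aZ^2=Z^2+(u^\theta)^2$.

The terms on $r=\varepsilon$ add up to $\frac12w(\varepsilon)Q(\varepsilon)+O(\varepsilon)$. By symmetry, $2mQ$ is the integral of $(u^r)^2-(u^\theta)^2$ over the full circle. This integral vanishes for a constant vector field. As $u$ is H\"older continuous, $Q(\varepsilon)=O(\varepsilon^{1/2})$, and we can let $\varepsilon\to0$.
\end{proof}

The third lemma shows that some energy must lie near the axis unless $\Omega$ is large.

\begin{lem}\label{lem_local}
Let $R\ge1$ and $\nrm{\Omega(t)}_{L^\infty}\le\Lambda$. Then at time $t$,
\begin{align}
\int_{B_R}\psi\omg\,dx&\le2\int_{B_{2R}}|u|^2dx,\label{inner}\\
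\int_{r>R}\psi\omg\,dx&\le CJ\big(\Lambda^{1/2}E^{1/4}R^{-1/4}+E^{1/2}R^{-1/2}\big),\label{outer}\\
E&\le C\big(\Lambda^{1/2}E^{1/4}+E^{1/2}\big)J^{3/4}P^{1/4}.\label{total}
\end{align}
\end{lem}

\begin{proof}
Let $\eta=\min\{1,(2-r/R)_+\}$. By \eqref{stream},
\[
\int\eta\psi\omg\,dx=\int\eta|u|^2dx+\iint\eta'\psi u^z\,dr\,d\vp .
\]
On each circle, $\psi$ has mean zero, so $\nrm\psi_{L^2_\vp}\le\nrm{\rd_\vp\psi}_{L^2_\vp}=r\nrm{u^r}_{L^2_\vp}$. The last term is therefore at most $\int_{B_{2R}}|u|^2dx$. Since $\psi\omg\ge0$, we get \eqref{inner}.

In $\Sigma$ we have $\psi=r\int_0^\vp u^r$, so Proposition \ref{prop_ur} gives
\[
0\le\psi\le C\vp\big(\Lambda^{1/2}E^{1/4}b^{3/4}+E^{1/2}b^{1/2}\big).
\]
Multiplying by $\omg$ and integrating over $r>R$ gives \eqref{outer}. Integrating over all of $\Sigma$ and using H\"older's inequality $M_{b^{3/4}}\le M_b^{3/4}M_1^{1/4}$ gives \eqref{total}.
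\end{proof}

\section{Support growth of a single-signed vorticity}\label{sec_single}

In this section $\omg_0\ge0$ and $\omg_0\not\equiv0$, and constants may depend on $\omg_0$. Define
\[
\rho(t,r):=r\int_0^{2\pi}\omg\,d\vp,\qquad\Phi(t,y):=\int(r^2-y)_+\,\omg\,dx\quad(y\ge0).
\]
Then $r|\omg_n(r)|\le\rho(r)/2\pi$ for all $n$. The function $\Phi$ is convex and non-increasing in $y$, and $\Phi\le\Phi_0:=\int r^2\omg_0\,dx$.

\subsection{Symmetrization of the flux}

\begin{lem}\label{lem_flux}
For all $\tau>0$,
\[
|\rd_t\Phi(t,\tau^2)|\le Cb(\tau)\iint_{s<\tau<r}\frac{e^{-(r-s)/4}}{r-s}\,\rho(s)\rho(r)\,ds\,dr .
\]
\end{lem}

\begin{proof}
Along the flow, $\frac d{dt}r^2=2\rd_\vp\psi$. By Parseval's identity and \eqref{modes},
\[
\rd_t\Phi(t,\tau^2)=2\int_{r>\tau}\omg\,\rd_\vp\psi\,dx=4\pi\sum_{n\ne0}in\int_\tau^\infty\!\!\int_0^\infty g_{|n|}(r,s)\,\overline{\omg_n(r)}\,\omg_n(s)\,rs\,ds\,dr .
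\]
The kernel is symmetric, so on the region $r,s>\tau$ the terms $n$ and $-n$ cancel. On the remaining region we use \eqref{green} and $\sum_{n\ge1}e^{-nd/2}\le2e^{-d/4}/d$ for $d>0$.
\end{proof}

\subsection{A barrier for the mass far from the axis}

\begin{prop}\label{prop_tail}
There is $\delta>0$ such that for all large $R$,
\[
\int_{r\ge3R}\omg(t,x)\,dx\le R^{-18}\qquad\text{for }0\le t\le\delta R^5 .
\]
\end{prop}

\begin{proof}
Let $R\ge\max\{4,S(0)\}$ and $T=\delta R^5$. For $0\le t\le T$ and $y\ge0$, we compare
\[
\widetilde\Phi(t,y):=\frac1R\int_y^{y+R}\Phi(t,y')\,dy'\qquad\text{with}\qquad H(t,y):=\Phi_0\zeta_+^{10}+\Big(1+\frac tT\Big)R^{-16},\quad\zeta:=2+\frac tT-\frac y{R^2}.
\]
Both are $C^1$ in $t$. We have $\widetilde\Phi<H$ when $y\le R^2$, and also when $t=0$. For $y\ge3R^2$, $H$ does not depend on $y$ and $\widetilde\Phi$ is non-increasing in $y$. So if $\widetilde\Phi<H$ fails, there are a first time $t\in(0,T]$ and a point $y\in(R^2,3R^2]$ with
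\[
\widetilde\Phi(t,\cdot)\le H(t,\cdot),\qquad\widetilde\Phi(t,y)=H(t,y),\qquad\rd_t\widetilde\Phi(t,y)\ge\rd_tH(t,y).
\]
We show that this is impossible. The constants below do not depend on $R$ or $\delta$.

Let $\nu=\rd_y^2\Phi$, which is the image of $\omg\,dx$ under $x\mapsto r^2$. Put $\beta=R^{-3}(\zeta_++1/R)^8\ge R^{-11}$, evaluated at $(t,y)$. Let $1\le j\le R/4$ and $h=4jR$. Then
\[
\widetilde\Phi(y+h)+\widetilde\Phi(y-h)-2\widetilde\Phi(y)=\frac1R\int_y^{y+R}\!\!\int(h-|y''-y'|)_+\,d\nu(y'')\,dy'\ge\frac h4\,\nu([y-jR,y+jR]).
\]
The left side is at most the same second difference of $H$, which is at most $Ch^2R^{-4}(\zeta_++h/R^2)^8$. Hence
\[
\nu([y-jR,y+jR])\le Cj^{11}\beta .
\]
This also holds for $j>R/4$, because the total mass is conserved. Let $r_*=\sqrt y\in[R,2R]$. If $|s-r_*|\le j$ with $j\ge1$, then $|s^2-y|\le5j^2R$. So the integral of $\rho$ over $|s-r_*|\le j$ is at most $Cj^{22}\beta$, and
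\begin{equation}\label{localmass}
\int_0^\infty e^{-|s-r_*|/4}\rho(s)\,ds\le C\beta .
\end{equation}

Next we average Lemma \ref{lem_flux} over $y\le\tau^2\le y+R$. Here $\tau\in[r_*,r_*+1]$. The set of such $\tau$ with $s<\tau<r$ has length at most $r-s$, and it is empty unless $r-s\ge|r-r_*|+|s-r_*|-2$. By \eqref{localmass} and $\zeta\le2$,
\[
\rd_t\widetilde\Phi(t,y)\le CR\beta^2\le C_1R^{-5}\big(\zeta_+^9+R^{-16}\big).
\]
On the other hand, $\rd_tH=\delta^{-1}R^{-5}(10\Phi_0\zeta_+^9+R^{-16})$. For small $\delta$ this is a contradiction.

Thus $\Phi(t,4R^2)\le\widetilde\Phi(t,3R^2)\le2R^{-16}$ for $t\le T$. The proposition follows, since $r^2-4R^2\ge5R^2$ for $r\ge3R$.
\end{proof}

\section{Proofs of the main results}\label{sec_proofs}

\subsection{Proof of Proposition \ref{prop_main}}

\begin{proof}
Introduce the non-negative quantities
\[
D_0:=\int_0^\infty\frac Qr\,dr,\qquad D_1:=\int_\Sigma\frac{(u^z)^2}b\,dx,\qquad D_2:=\frac\alpha2\int_0^\infty\frac rb\,u^r(r,\alpha)^2dr .
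\]
By Lemma \ref{lem_circle},
\begin{equation}\label{D0}
D_0\ge\frac14\int_\Sigma\frac{(u^r)^2}{b^2}dx\ge\frac1{28}\int_\Sigma\frac{|u|^2}{b^2}dx .
\end{equation}
Since $\vp\le\pi$, Young's inequality gives
\begin{equation}\label{cross}
X:=\int_\Sigma\frac r{b^3}\,\vp\,|u^ru^z|\,dx\le\frac12D_1+\frac{\pi^2}2\int_\Sigma\frac{(u^r)^2}{b^3}dx\le\frac12D_1+2\pi^2D_0 .
\end{equation}

\noindent\textbf{Step I. Monotonicity.} Lemma \ref{lem_moment} with $w=1$ gives $\dot P=-D_0\le0$. For $w=b$ we have $w'-w/r=-1/(rb)$, $w'/r=1/b$ and $(w'/r)'=-r/b^3$. Since $Q\ge0$, it follows that $\dot M_b\le-D_1+X-D_2$. By \eqref{cross} and $2\pi^2<20$,
\begin{equation}\label{diss}
-\dot J\ge D_0+\tfrac12D_1+D_2 .
\end{equation}
In particular, $\int_0^\infty|\dot J|\,dt\le J_0$.

\medskip
\noindent\textbf{Step II. Local energy decay.} Take $w=r^2/\lambda$, where $\lambda=\sqrt{R^2+r^2}\ge b$. Then
\[
0\le w\le b,\qquad w'-\frac wr=\frac{rR^2}{\lambda^3},\qquad0\le\frac{w'}r\le\frac2b,\qquad\Big|\Big(\frac{w'}r\Big)'\Big|\le\frac{4r}{b^3}.
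\]
Lemma \ref{lem_moment}, \eqref{cross} and \eqref{diss} give
\[
\frac1{3R}\int_0^RrQ\,dr\le\dot M_w+2D_1+4X+2D_2\le\dot M_w+C|\dot J| .
\]
Since $0\le M_w\le J\le J_0$, we obtain $\int_0^\infty\int_0^RrQ\,dr\,dt\le CJ_0R$. Writing $1=r^2/b^2+1/b^2$, we see from Lemma \ref{lem_circle} and \eqref{D0} that
\[
\int_{\Sigma\cap B_R}|u|^2dx\le28\int_0^RrQ\,dr+28D_0 .
\]
Integration in time proves \eqref{led2}.

\medskip
\noindent\textbf{Step III. Decay of $P$.} For $R\ge1$, let $\eta=\min\{Rr,1,(2-r/R)_+\}$. It equals $1$ on $[1/R,R]$, so
\[
P\le\int_\Sigma\eta\vp\omg\,dx+\frac{CA}{R^2}+\frac{J_0}R .
\]
We have $\int_0^\alpha u^rd\vp=0$, so \eqref{stream} gives
\[
\int_\Sigma\eta\vp\omg\,dx=-\int_\Sigma\eta'\vp\,u^\theta\,dx-\alpha\int_0^\infty\eta\,u^r(r,\alpha)\,dr .
\]
Here $\int(\eta')^2dx\le C$ and $\int_0^\infty\eta^2\frac br\,dr\le CR$. Also $(u^\theta)^2\le|u|^2/b^2$. By Cauchy--Schwarz, \eqref{D0} and \eqref{diss}, we get
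\[
P\le C(R|\dot J|)^{1/2}+C(A+J_0)/R
\]
at almost every time. Given $t\ge1$, choose such a time $s\le t$ with $|\dot J(s)|\le2J_0/t$, and take $R=t^{1/3}$. Since $P(t)\le P(s)$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
The estimate \eqref{led} is \eqref{led2}. By \eqref{inner}, it implies
\begin{equation}\label{times}
\Big|\Big\{t\ge0:\int_{B_R}\psi\omg\,dx\ge\frac E2\Big\}\Big|\le\frac{CJ_0R}E\qquad(R\ge1).
\end{equation}
If $S(t)\le R$, then $\int_{B_R}\psi\omg\,dx=E$. This gives the second bound in \eqref{mosttimes}.

Next, let $R=C_2(1+J_0^4\Lambda^2E^{-3}+J_0^2E^{-1})$ with $C_2=C_2(m)$ large. Whenever $\nrm{\Omega(t)}_{L^\infty}\le\Lambda$, the right side of \eqref{outer} is at most $E/2$, so $t$ belongs to the set in \eqref{times}. Therefore
\begin{equation}\label{quant}
\big|\{t\ge0:\nrm{\Omega(t)}_{L^\infty}\le\Lambda\}\big|\le\frac{CJ_0}E\Big(1+\frac{J_0^4\Lambda^2}{E^3}+\frac{J_0^2}E\Big).
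\end{equation}
This gives the first bound in \eqref{mosttimes}.

Finally, \eqref{total} and the decay of $P$ give $1+\nrm{\Omega(t)}_{L^\infty}\ge cP(t)^{-1/2}\ge c't^{1/6}$ for $t\ge1$. Since $\nrm{\Omega(t)}_{L^\infty}\ge A>0$ at all times, \eqref{alltime} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
(a) Proposition \ref{prop_ur} applies with $\Lambda=2Ab(r)$, and gives $|u^r|\le C(A^{1/2}E^{1/4}+E^{1/2})b^{1/4}$. Along each trajectory, $\frac d{dt}b^{3/4}\le b^{-1/4}|u^r|$. We integrate this in time.

(b) Fix $\chi\in C_c^\infty((0,1)^2)$ with $\chi\ge0$ and $\max\chi=1$. Let $\ell=R^{-3/4}$, and for $|\vp|\le\pi$ put
\[
\omg_0=\chi\Big(\frac{r-R}\ell,\frac\vp\ell\Big)-\chi\Big(\frac{r-R}\ell,-\frac\vp\ell\Big).
\]
This is anti-parallel with $m=1$. We have $A=1$, $S(0)\le3R$, $\nrm{\omg_0}_{L^1}\le CR\ell^2\le C$, and $J_0\le CR^2\ell^3=CR^{-1/4}$.

At $t=0$ the support lies in $r>R$. So \eqref{outer} with $\Lambda=3R$ gives $E\le C(E^{1/4}+E^{1/2})$, that is, $E\le C$. Testing \eqref{ell} with $\omg_0$, we also get
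\[
cR\ell^2\le\int\omg_0^2\,dx\le E^{1/2}\Big(\int\frac{(\rd_r\omg_0)^2}{b^2}+\frac{(\rd_\vp\omg_0)^2}{r^2}\,dx\Big)^{1/2}\le CE^{1/2}R^{-1/2}.
\]
Hence $E\ge cR^3\ell^4=c$. Now \eqref{quant} with $\Lambda=\kappa R$ gives the stated bound.

Suppose that $\nrm{\Omega(t)}_{L^\infty}\le C'(S(0)+t^\sigma)$ holds for all these solutions, with $C'\ge1$ and $0\le\sigma<4/3$. Take $\kappa=4C'$. At some $t\le2C\kappa^2R^{3/4}$ we have $\nrm{\Omega(t)}_{L^\infty}>4C'R$. Thus $R\le t^\sigma\le(2C\kappa^2)^\sigma R^{3\sigma/4}$, which is false for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\begin{proof}
Replacing $\omg$ by $-\omg(t,r,-\vp)$ if necessary, we may assume $\omg_0\ge0$. Let $R$ be large, $t\le\delta R^5$ and $4R\le r\le5R$. By \eqref{modes} and \eqref{green},
\[
|u^r(t,r,\vp)|\le C\sum_{n\ge1}\int_0^\infty e^{-n|r-s|/2}|\omg_n(s)|\,s\,ds .
\]
We split the sum at $N=\lceil R^{12}\rceil$. By Proposition \ref{prop_tail}, the terms with $n\le N$ contribute at most
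\[
CN\int_0^\infty e^{-|r-s|/2}\rho(s)\,ds\le CN\big(R^{-18}+e^{-R/2}\big)\le CR^{-6}.
\]
For $n>N$, we use Cauchy--Schwarz with $\sum|\omg_n|^2\le A^2$ and $\sum_{n>N}e^{-nd}\le e^{-Nd}/d$. These terms contribute at most
\[
CA\int_0^\infty\frac{e^{-N|r-s|/2}}{|r-s|^{1/2}}\,s\,ds\le CRN^{-1/2}\le CR^{-5}.
\]
Thus $|u^r|\le CR^{-5}$ in the annulus $4R\le r\le5R$ up to time $\delta R^5$. For large $R$, no trajectory can cross this annulus in that time. Hence $\operatorname{supp}\omg(t)\subset\{r\le5R\}$ for $t\le\delta R^5$. Taking $R$ to be a large multiple of $(1+t)^{1/5}$ proves the theorem.
\end{proof}

\end{document}
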